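\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dz}[1]{\left\|#1\right\|_{\Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Local regularity and the size of the Levi form]
{Local regularity in the $\overline\partial$-Neumann problem is not determined by the size of the Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth family of smoothly bounded pseudoconvex complete Hartogs domains $\Omega_s\subset\C^2$, $0\le s\le1$, on which local boundary regularity depends on the arithmetic nature of $s$. The Levi forms of these domains differ by smooth positive factors, and they vanish only on a totally real annulus. If $s$ is irrational and not a Liouville number, then the $\db$-Neumann operator and the Bergman projection are locally regular, and the Bergman kernel is smooth off the boundary diagonal. If $s$ is rational, then all three properties fail.

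It follows that no condition on the size of the Levi form can characterize hypoellipticity of the $\db$-Neumann problem, or the validity of Kerzman's theorem, even among Hartogs domains in $\C^2$. This is in contrast with subellipticity and, by a theorem of Christ and Fu, with compactness. The statement on the Bergman kernel extends to every dimension greater than one.
\end{abstract}

\maketitle

\section{Introduction and main results}

A basic problem in several complex variables is to read the boundary regularity of the $\db$-Neumann problem from the Levi geometry of the domain. For subelliptic estimates this has been achieved: they hold precisely at the points of finite type~\cite{Ca83,Ca87}. For local regularity, which is the main consequence of subellipticity, only partial criteria are available at points of infinite type. The same is true of the closely related question of whether the Bergman kernel is smooth up to the boundary away from the diagonal. Kerzman~\cite{Ke} proved such smoothness for strictly pseudoconvex domains, Bell~\cite{Be} and Boas~\cite{Bo} localized his theorem to points of finite type, and Chen~\cite{Chen} showed that it fails when the boundary contains a complex variety.

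In this paper we show that the size of the Levi form does not contain enough information to decide either question. We first fix the terminology. Let $\Omega$ be a smoothly bounded pseudoconvex domain. We denote by $N$ the inverse of $\Box=\db\db^*+\db^*\db$ on square integrable $(0,1)$-forms, by $P$ the Bergman projection, and by $K$ the Bergman kernel, all with respect to the Euclidean metric. An operator $T$ on $L^2$ is \emph{locally regular} if, for every $p\in\overline\Omega$, $Tf$ is smooth up to the boundary near $p$ whenever $f$ is. Local regularity of $N$ is also called hypoellipticity of the $\db$-Neumann problem. We consider the properties
	\begin{enumerate}
	\item[\rm(i)] $N$ is locally regular;
	\item[\rm(ii)] $P$ is locally regular;
	\item[\rm(iii)] $K\in C^\infty\left(\overline\Omega\times\overline\Omega\setminus\{(p,p):p\in b\Omega\}\right)$.
	\end{enumerate}

Our domains are complete Hartogs domains $\{(z,w):|z|<4,\ |w|<e^{-\phi(z)}\}$. At a boundary point with $w\ne0$, the Levi form of the defining function $\log|w|+\phi(z)$, evaluated on the complex tangential field
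	\begin{equation}\label{L}
	L=\partial_z-2\phi_zw\,\partial_w,
	\end{equation}
equals $\frac14\Delta\phi(z)$. We therefore refer to $\Delta\phi$ as the Levi form. If $K_\tau$ is the Bergman kernel of the base for the weight $e^{-2\tau\phi}$, then
	\begin{equation}\label{series}
	K\left((z,w),(z',w')\right)=\frac1\pi\sum_{\tau=1}^\infty\tau K_\tau(z,z')\left(w\overline{w'}\right)^{\tau-1},
	\end{equation}
so (iii) requires rapid off-diagonal decay of the normalized kernels $K_\tau$ as $\tau\to\infty$.

The model case is a Levi form which depends only on $y=\operatorname{Im}z$ and behaves like $\exp(-|y|^{-a})$. For the corresponding tube domains, Halfpap, Nagel and Wainger~\cite{HNW} proved that the kernel is smooth off the diagonal if $a<1$, and that it is not if $a\ge1$. Christ~\cite{Ch02} found a necessary and sufficient condition for hypoellipticity of the Kohn Laplacian on three-dimensional tubes. On general domains a superlogarithmic estimate is sufficient~\cite{Ch01,Ko02}, and such an estimate follows from suitable lower bounds for the Levi form. It is not necessary~\cite{BKZ,Ko00}. Christ~\cite{Ch01,ChS} has pointed out that no satisfactory general characterization is known, and has expressed doubt that one exists. His example in~\cite{ChS} shows that, in the absence of a circular symmetry, the spiraling of complex tangential curves plays a role.

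For Hartogs domains in $\C^2$ one could still hope for an answer in terms of the size of the single function $\Delta\phi$. Finite type depends only on this size. So does compactness of $N$. Indeed, Christ and Fu~\cite{CF} proved that for smooth Hartogs domains compactness is equivalent to Catlin's property $(P)$. For domains that are strictly pseudoconvex where $w=0$, this property means that the lowest eigenvalue of $-\Delta+\tau\Delta\phi$ tends to infinity~\cite{FS}. Outside this class, compactness without $(P)$ has recently been shown to occur~\cite{NoP,WYZ}. Our main result says that local regularity behaves differently already within the class.

Let $\dz{t}$ be the distance from $t$ to $\Z$. A real number $s$ is \emph{Diophantine} if there are $c,\mu>0$ such that $\dz{qs}\ge cq^{-\mu}$ for all $q\in\N$, that is, if $s$ is irrational and not a Liouville number.

\begin{theorem}\label{main}
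There exist real-valued $\psi_0,\psi_1\in C^\infty(\C)$ and $h\in C_c^\infty(\C)$, with $0\le h\le1$, such that
	$$
	\Omega_s=\left\{(z,w)\in\C^2:|z|^2+e^{2\psi_0(z)+2s\psi_1(z)}|w|^2<16\right\},\quad 0\le s\le1,
	$$
are smoothly bounded pseudoconvex domains with the following properties. Here $\phi_s=-\frac12\log(16-|z|^2)+\psi_0+s\psi_1$.
	\begin{enumerate}
	\item[\rm(a)] The Levi forms satisfy $\Delta\phi_s=(1+sh)\Delta\phi_0$. The weakly pseudoconvex points of $b\Omega_s$ are exactly those with $z\in[-1,1]$, and $h$ vanishes to infinite order on $[-1,1]$.
	\item[\rm(b)] If $s$ is Diophantine, then $\Omega_s$ has each of the properties {\rm(i)--(iii)}.
	\item[\rm(c)] If $s$ is rational, then $\Omega_s$ has none of the properties {\rm(i)--(iii)}. The same is true for all $s$ in a dense $G_\delta$ subset of $[0,1]$.
	\end{enumerate}
\end{theorem}

Thus local regularity holds for almost every parameter and fails for a generic one. The weakly pseudoconvex points form a totally real annulus, so every $\Omega_s$ satisfies property $(P)$, and $N$ is compact and globally regular for all $s$~\cite{Ca84}. Liouville numbers are familiar from global hypoellipticity on tori~\cite{GW}. Here they enter a local problem.

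The proof is based on the Aharonov--Bohm effect. At frequency $\tau$, the function $\tau\Delta\phi_s$ is a magnetic field. We let it form a narrow channel along $[-1,1]$, through which singularities would propagate, and fill the channel with very small solenoids. When all their fluxes are integers, the solenoids have almost no effect, because their capacity is small. When a fixed proportion of the fluxes stays away from the integers, they block the channel. A random choice of the fluxes ensures that, for Diophantine $s$, the second alternative occurs at every relevant frequency. For rational $s$ the first one occurs along a sequence.

The closest earlier work is that of Christ and Fu~\cite{CF}, and the idea of building the Levi form from generations of solenoids is theirs. See also Avron and Simon~\cite{AS}. They used it to separate compactness from $(P)$ on a \emph{non-smooth} Hartogs domain. They also proved that smoothness excludes such an example, since the pigeonhole principle then produces frequencies at which the effect is weak. The difference in our setting is that compactness is destroyed by low-energy states wherever they are located, whereas a singularity has to cross a distance of order one. We allow short stretches of the channel to be open, and only prevent them from joining up.

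The first consequence of Theorem~\ref{main} is that local regularity is neither stable nor monotone with respect to the Levi form.

\begin{corollary}\label{cor1}
Let $l\in\N$ and $\e>0$. There are three smoothly bounded pseudoconvex complete Hartogs domains in $\C^2$, over the same base, whose Levi forms satisfy $\lambda_2=(1+h_1)\lambda_1$ and $\lambda_3=(1+h_2)\lambda_2$, where $h_1,h_2\ge0$ are smooth and $\|h_1\|_{C^l},\|h_2\|_{C^l}<\e$, such that {\rm(i)--(iii)} hold on the first and the third domain and fail on the second.
\end{corollary}

The second consequence concerns Kerzman's theorem in higher dimensions.

\begin{corollary}\label{cor2}
Let $d\in\N$, and let $\Omega_s^d\subset\C^{1+d}$ be defined by the same inequality as $\Omega_s$, with $w\in\C^d$. Then the Bergman kernel of the smoothly bounded pseudoconvex domain $\Omega^d_s$ satisfies {\rm(iii)} if $s$ is Diophantine, and does not if $s$ is rational.
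\end{corollary}

Theorem~\ref{main} is proved in Section~\ref{sec2} and the corollaries in Section~\ref{sec3}. Section~\ref{sec4} contains remarks on the scope of the result.

We write $z=x+iy$. The notation $a\lesssim b$ means that $a\le Cb$ with a constant independent of the frequency, of the generation $k$ and of the function being estimated, and $a\asymp b$ means $a\lesssim b\lesssim a$. Norms without a subscript are $L^2$-norms.

\section{Proof of Theorem~\ref{main}}\label{sec2}

We begin with some standard facts. For a smooth real function $\Phi$ on a planar domain, set
	$$
	D=\partial_{\overline z}+\Phi_{\overline z},\quad D^*=-\partial_z+\Phi_z,\quad A=(-\Phi_y,\Phi_x),\quad\nabla_A=\nabla-iA.
	$$
On a disc, adding a harmonic function to $\Phi$ conjugates these operators by a smooth unimodular function. We have $|DU|^2+|D^*U|^2=\frac12|\nabla_AU|^2$ pointwise, and for compactly supported $U$,
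	\begin{equation}\label{pauli}
	4\|D^*U\|^2=\|\nabla_AU\|^2+\int\Delta\Phi\,|U|^2,\quad 4\|DU\|^2=\|\nabla_AU\|^2-\int\Delta\Phi\,|U|^2.
	\end{equation}
The diamagnetic inequality states that $|\nabla|U||\le|\nabla_AU|$. On the circle $|z-c|=\rho$, the tangential part of $-i\nabla_A$ has the eigenvalues $(j-F)/\rho$, $j\in\Z$, where $F=\frac1{2\pi}\int_{|z-c|<\rho}\Delta\Phi$. Hence
	\begin{equation}\label{AB}
	\int_{|z-c|=\rho}|\nabla_AU|^2\ge\frac{\dz{F}^2}{\rho^2}\int_{|z-c|=\rho}|U|^2,
	\end{equation}
see \cite{LW} and \cite[Section~3]{CF}. If $J$ is an interval or a square of side $d$, and $J'\subset J$ has at least half of its measure, then the Poincar\'e inequality gives
	\begin{equation}\label{poincare}
	\int_J|U|^2\lesssim\int_{J'}|U|^2+d^2\int_J|\nabla|U||^2.
	\end{equation}

\medskip

\noindent\textbf{The construction.} For $k\in\N$, define
	$$
	\delta_k=2^{-k^5},\quad d_k=\frac{\delta_k}{k^2},\quad E_k=\left\lceil e^{1/(k\delta_k)}\right\rceil,\quad\tau_k=E_k^{k^2},\quad T_k=E_k\tau_k.
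	$$
In the $k$-th generation, $\delta_k$ will be the half-width of the channel, $d_k$ the spacing of the solenoids, $1/E_k$ the order of their fluxes, and $\tau_k$ the resonant frequency. For each fixed $l$,
	\begin{equation}\label{scales}
	\frac{k}{\delta_k}\le\log\tau_k\le\log T_k\lesssim\frac k{\delta_k},\qquad\sum_k\frac{\delta_k^{-l}}{E_{k-1}}<\infty,\qquad\frac{T_{k-1}^l}{E_k}\to0.
	\end{equation}
From now on $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant. Let $I_k=\{i\in\Z:-1\le id_k<1\}$ and
	$$
	\mathcal S_k=\left\{s\in[0,1]:\dz{qs}\ge E_k^{-k}\textrm{ for all }q=1,\ldots,E_k\right\}.
	$$
Every Diophantine $s\in[0,1]$ belongs to $\mathcal S_k$ for all large $k$. The fluxes are chosen by the usual random argument for the existence of error-correcting codes.

\begin{lemma}\label{code}
There are integers $a_{k,i}\in[\tau_k/E_k,2\tau_k/E_k)$ and $b_{k,i}\in[0,\tau_k/E_k^2)$, $i\in I_k$, such that the numbers
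	$$
	\alpha_{k,i}(s)=\frac{a_{k,i}+sb_{k,i}}{\tau_k}
	$$
have the following property. If $s\in\mathcal S_k$ and $n$ is an integer with $E_k\le n<T_k$, then among any $m_k=\lceil300\log T_k\rceil$ consecutive indices $i\in I_k$, at least $m_k/12$ satisfy $\dz{n\alpha_{k,i}(s)}\ge\frac1{12}$.
\end{lemma}

\begin{proof}
Choose all the integers independently and uniformly in their ranges, whose lengths are $M_1=\tau_k/E_k$ and $M_2=\tau_k/E_k^2$. Fix $s$ and $n$, and put $\xi=n/\tau_k\in[1/M_1,E_k)$. Then $X_i=n\alpha_{k,i}(s)=a_{k,i}\xi+b_{k,i}s\xi$, and summing geometric series gives
	$$
	\left|\mathbb Ee^{2\pi iX_i}\right|\le\min\left\{\frac1{2M_1\dz\xi},\frac1{2M_2\dz{s\xi}}\right\}.
	$$
If $\dz\xi<1/M_1$, then the integer $q$ nearest to $\xi$ satisfies $1\le q\le E_k$, and so $\dz{s\xi}\ge E_k^{-k}-1/M_1\ge1/M_2$. Thus the minimum is always at most $\frac12$. Since $\cos\frac\pi5>\frac45$, the event $\dz{X_i}>\frac1{10}$ has probability at least $\frac16$. By Hoeffding's inequality, the probability that it occurs for fewer than $m_k/12$ indices in a given block of length $m_k$ is at most $e^{-m_k/72}\le T_k^{-4}$.

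Take a $(100T_k)^{-1}$-net in $\mathcal S_k$ with at most $100T_k+1$ points. There are at most $T_k^3$ triples consisting of a point of the net, an integer $n$ and a block, so some choice works for all of them. Replacing $s$ by a nearest point of the net changes $X_i$ by at most $\frac1{100}$, and the assertion follows.
\end{proof}

Tile $[-1,1]\times[-\delta_k,\delta_k]$ by the squares
	$$
	J_{k,i,j}=[id_k,(i+1)d_k]\times[jd_k,(j+1)d_k],\quad i\in I_k,\quad-k^2\le j<k^2,
	$$
and denote their centers by $c_{k,i,j}$. Fix a smooth $\beta\ge0$ supported in the unit disc with $\int\beta=2\pi$, and a smooth $0\le\widetilde\beta\le1$ supported in $\{|z|<2\}$ and equal to one on the unit disc. Put $\beta_{k,i,j}(z)=\delta_k^{-4}\beta((z-c_{k,i,j})/\delta_k^2)$. Let $\varrho$ be a smooth nondecreasing function which vanishes exactly on $(-\infty,0]$ and equals one on $[1,\infty)$. Define
	\begin{align*}
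	B(z)&=\sum_{k\ge k_0}\frac1{\tau_{k-1}}\varrho\left(\frac{|y|-\delta_k}{\delta_k^2}\right)+\sum_{k\ge k_0}\sum_{i,j}\frac{a_{k,i}}{\tau_k}\beta_{k,i,j}(z),\\
	h(z)&=\sum_{k\ge k_0}\sum_{i,j}\frac{b_{k,i}}{a_{k,i}}\widetilde\beta\left(\frac{z-c_{k,i,j}}{\delta_k^2}\right).
	\end{align*}
The discs $\{|z-c_{k,i,j}|\le2\delta_k^2\}$ lie in $\{d_k/4<|y|<\delta_k\}$, and they are pairwise disjoint because $2\delta_{k+1}<d_k/4$. Since $a_{k,i}/\tau_k\le2/E_k$ and $b_{k,i}/a_{k,i}\le1/E_k$, the series converge in every $C^l(\C)$ by \eqref{scales}. The function $B$ vanishes exactly on $\RR$. Moreover $0\le h\le1$, and $h$ is flat on $\RR$.

We record what is needed about $(1+sh)B$. First,
	\begin{equation}\label{wall}
	(1+sh)B\ge\frac1{\tau_{k-1}},\quad|y|\ge\delta_k+\delta_k^2.
	\end{equation}
Second, in the channel $|y|\le\delta_k$ the terms of the first sum with index at most $k$ vanish, and so do the solenoids of the earlier generations. Therefore, by \eqref{scales},
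	\begin{equation}\label{channel}
	(1+sh)B=\sum_{i,j}\alpha_{k,i}(s)\beta_{k,i,j}+R_k,\quad0\le R_k\le\frac6{\tau_k},\quad|y|\le\delta_k,
	\end{equation}
and $R_k\ge1/\tau_k$ for $2\delta_{k+1}\le|y|\le\delta_k$.

Let $\phi_*=-\frac12\log(16-|z|^2)$, and let $0\le\chi_0\le1$ be smooth, compactly supported in $\{|z|<4\}$ and equal to one for $|z|\le3$. Set
	$$
	\lambda=\chi_0\left(B+\varrho(|x|-1)\right)+(1-\chi_0)\Delta\phi_*.
	$$
Let $\psi_0$ and $\psi_1$ be the convolutions of $\frac1{2\pi}\log|z|$ with the compactly supported smooth functions $\lambda-\Delta\phi_*$ and $h\lambda$. Then $\Delta\phi_s=(1+sh)\lambda\ge0$, with equality exactly on $[-1,1]$. The defining function of $\Omega_s$ has nonvanishing gradient on the boundary. Near $|z|=4$ the function $\psi_0+s\psi_1$ is harmonic, so there $\Omega_s$ is locally biholomorphic to a ball. This establishes part (a) of the theorem.

\medskip

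\noindent\textbf{The closed channel.} Let $\mathcal R=(-2,2)^2$. For $\tau\in\Z$, let $D_\tau$, $D_\tau^*$ and $\nabla_\tau$ be the operators associated with $\Phi=\tau\phi_s$, and set
	$$
	\E_\tau(U)=\int\left(|\nabla_\tau U|^2+|\tau|\Delta\phi_s|U|^2\right),\quad U\in H^1_0(\mathcal R).
	$$
By \eqref{pauli}, $\E_\tau(U)\asymp\|D_\tau U\|^2+\|D_\tau^*U\|^2$.

\begin{lemma}\label{closed}
Let $s$ be Diophantine. For all integers $n$ with $|n|$ large there are $\Lambda_n>0$ and measurable sets $G_n\subset\RR$ such that, as $|n|\to\infty$,
	\begin{equation}\label{density}
	\frac{\Lambda_n}{\log|n|}\to\infty,\qquad\liminf|G_n\cap I|\ge\frac{|I|}{12}\quad\textrm{for every bounded interval }I,
	\end{equation}
and
	\begin{equation}\label{hardy}
	\Lambda_n^2\int\left(\one_{G_n}(x)+y^2\right)|U|^2\lesssim\E_\tau(U),\quad U\in H_0^1(\mathcal R),\quad|\tau-n|\le\log^3|n|.
	\end{equation}
\end{lemma}

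\begin{proof}
Since $\E_{-\tau}(\overline U)=\E_\tau(U)$, we may assume $n>0$. Choose $k$ with $T_{k-1}\le n<T_k$, and put $\mu=n/(2\tau_{k-1})$. By \eqref{wall}, $\tau\Delta\phi_s\ge\mu$ on $\mathcal R\cap\{|y|\ge\delta_k+\delta_k^2\}$. Apply \eqref{poincare} in the variable $y$, first on $(-4\delta_k,4\delta_k)$ and then on $\pm(\delta_k,\delta_k+2\delta_k^2)$. Together with the diamagnetic inequality this gives
	\begin{equation}\label{gap}
	\min\{\mu,\delta_k^{-2}\}\int|U|^2+\min\{\mu,\delta_k^{-4}\}\int_{|y|\ge\delta_k}|U|^2\lesssim\E_\tau(U).
	\end{equation}
Note also that
	\begin{equation}\label{mu}
	\frac{\mu}{\log^2n}\ge\frac{E_{k-1}}{2\log^2T_{k-1}}\to\infty.
	\end{equation}
If $n<E_k$, then $\delta_k\log n\lesssim1/k$, and we take $\Lambda_n^2=\min\{\mu,\delta_k^{-2}\}$ and $G_n=\RR$.

Let now $E_k\le n<T_k$. Then $\mu\ge\delta_k^{-4}$ for large $k$. Take $\Lambda_n=1/d_k$, so that $\Lambda_n\gtrsim k\log n$. Call $i\in I_k$ good if $\dz{n\alpha_{k,i}(s)}\ge\frac1{12}$, and set
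	$$
	G_n=\bigcup_{i\textrm{ good}}[id_k,(i+1)d_k]\cup\left\{x:\varrho(|x|-1)\ge n^{-1/2}\right\}.
	$$
Since $m_kd_k\lesssim1/k$, Lemma~\ref{code} implies \eqref{density}.

We have $\Lambda_n^2\le\delta_k^{-4}$, and $\Lambda_n^2y^2\le k^4\le\delta_k^{-2}$ in the channel. Thus \eqref{gap} controls the term with $y^2$ in \eqref{hardy}, as well as the whole region $|y|\ge\delta_k$. Where $\varrho(|x|-1)\ge n^{-1/2}$ we have $\tau\Delta\phi_s\ge\sqrt n/2\ge\Lambda_n^2$. It remains to prove that
	\begin{equation}\label{cell}
	d_k^{-2}\int_J|U|^2\lesssim\int_J\left(|\nabla_\tau U|^2+\tau\Delta\phi_s|U|^2\right),\quad J=J_{k,i,j},\quad i\textrm{ good}.
	\end{equation}
If $\tau d_k^2/\tau_k\ge\frac1{100}$, then $\tau R_k\gtrsim d_k^{-2}$ on half of $J$, and \eqref{cell} follows from \eqref{poincare}. Otherwise $\frac1{2\pi}\int_J\tau R_k\le\frac1{100}$ by \eqref{channel}. Further, $|\tau-n|\alpha_{k,i}(s)\le3E_k^{-1}\log^3T_k\to0$, so $\dz{\tau\alpha_{k,i}(s)}\ge\frac1{20}$. Hence \eqref{AB} applies with $\dz F\ge\frac1{25}$ to all circles about $c_{k,i,j}$ with radii between $d_k/4$ and $d_k/2$. They fill more than half of $J$, and \eqref{cell} follows again from \eqref{poincare}.
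\end{proof}

\noindent\textbf{The open channel.} The next lemma says that solenoids of integer flux and small capacity do not destroy the solution $e^{\pi x/2}\cos(\pi y/2)$ of the Dirichlet problem in a strip. That obstacles of small capacity hardly affect a resolvent goes back to Rauch and Taylor~\cite{RT}. Write $S=\{|y|<1\}$ and $S_j=S\cap\{j<x<j+1\}$.

\begin{lemma}\label{open}
There are absolute constants $\e_0,C>0$ with the following property. Let $\Phi\in C^\infty(\C)$ be subharmonic, let $0<\e\le\e_0$, and assume that
	\begin{enumerate}
	\item[\rm(1)] $\Delta\Phi\ge\e^{-2}$ for $|y|\ge1+\e$;
	\item[\rm(2)] on $\overline S$, $\Delta\Phi=f_0+f_1+\cdots+f_l$, where the $f_j$ are smooth, $|f_0|\le\e$, and $f_1,\ldots,f_l$ are supported in disjoint closed discs in $S$ and have integrals in $2\pi\Z$;
	\item[\rm(3)] there is a Lipschitz function $\kappa:\overline S\to[0,1]$ which vanishes on these discs, equals one on $\partial S$, and satisfies $\|\nabla\kappa\|_{L^2(S_j)}+\|1-\kappa\|_{L^4(S_j)}\le\e$ for all $j\in\Z$.
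	\end{enumerate}
Then there is $u\in C^\infty(\C)$ such that
	$$
	DD^*u=0,\qquad\|D^*u\|_{L^2(S_0)}\ge1,\qquad\|u\|_{L^2(\{|x|<X\})}\le Ce^{2X},\quad X>0.
	$$
\end{lemma}

\begin{proof}
Let $H$ be the self-adjoint realization of $4DD^*$ given by the form $\int(|\nabla_Au|^2+\Delta\Phi|u|^2)$, and let $S'$ be $S$ with the discs removed. The field $A'=(-\int_0^yf_0(x,t)\,dt,0)$ has curl $f_0$ and satisfies $|A'|\le\e$ on $S$. By (2), $A-A'$ is curl-free on $S'$ and has periods in $2\pi\Z$. Hence there is a smooth unimodular function $\omega$ on $S'$ such that $\nabla_A(\omega U)=\omega\nabla_{A'}U$. Put $\omega=1$ off $S'$, and consider on $L^2(\C)$ the operators
	$$
	R=\overline\omega(H+17)^{-1}\omega,\qquad R_0=(-\Delta_S+17)^{-1}\oplus0,
	$$
where $\Delta_S$ is the Dirichlet Laplacian of $S$.

We first show that
	\begin{equation}\label{normres}
	\|R-R_0\|\lesssim\e^{1/2}.
	\end{equation}
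Let $\|F\|=\|G\|=1$, $U=RF$ and $V=R_0G$. The norms of $|U|$ in $H^1(\C)$, of $\nabla U$ in $L^2(S')$ and of $V$ in $H^2(S)$ are bounded by absolute constants, and so is $\int\Delta\Phi|U|^2$. By (1) and the fundamental theorem of calculus on the intervals $1\le|y|\le1+2\e$,
	\begin{equation}\label{trace}
	\int_{\C\setminus S}|U|^2\lesssim\e^2,\qquad\int_{\partial S}|U|^2\lesssim\e.
	\end{equation}
On each $S_j$ we use (3) and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. Summation over $j$ gives
	\begin{equation}\label{errors}
	\|V\nabla\kappa\|+\int_S|U||\nabla\kappa||\nabla V|+\|(1-\kappa)V\|+\|(1-\kappa)U\|_{L^2(S)}\lesssim\e.
	\end{equation}
Denote $\mathcal I=\int_{S'}\kappa(\nabla U\cdot\nabla\overline V+17U\overline V)$. Testing the equation $(H+17)(\omega U)=\omega F$ against $\omega\kappa V$, extended by zero, yields
	$$
	\langle F,\kappa V\rangle=\int_{S'}\left(\nabla_{A'}U\cdot\overline{\nabla_{A'}(\kappa V)}+(17+f_0)\kappa U\overline V\right)=\mathcal I+O(\e).
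	$$
On the other hand $\kappa U\in H^1(S)$, and Green's formula yields
	$$
	\int_S\kappa U\overline G=\int_S\left(\nabla(\kappa U)\cdot\nabla\overline V+17\kappa U\overline V\right)-\int_{\partial S}U\partial_n\overline V=\mathcal I+O(\e^{1/2}).
	$$
By \eqref{trace} and \eqref{errors}, the two left-hand sides differ from $\langle F,R_0G\rangle$ and $\langle RF,G\rangle$ by $O(\e)$. This proves \eqref{normres}.

Let $X_\theta=e^{\theta x}L^2(\C)$. For bounded real Lipschitz functions $\gamma$ we have, in the sense of forms,
	$$
	\operatorname{Re}\langle(H+17)e^{\gamma}v,e^{-\gamma}v\rangle\ge\left(17-\|\nabla\gamma\|_\infty^2\right)\|v\|^2,
	$$
and the same holds for $-\Delta_S$. Taking truncations of $4x$ for $\gamma$, as in the argument of Combes and Thomas~\cite{CT}, we see that $R$ and $R_0$ have norm at most one on $X_4$. By the three lines theorem and \eqref{normres}, $R-R_0$ has norm $O(\e^{1/4})$ on $X_2$.

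For $\theta\in\{0,2\}$ the operator $I-17R_0$ is invertible on $X_\theta$. Indeed, it is the identity off $S$. On $S$, after separation of variables, its inverse is the multiplier
	$$
	1+\frac{17}{(\xi-i\theta)^2+(j\pi/2)^2},\quad\xi\in\RR,\quad j\in\N,
	$$
which is bounded because $\frac\pi2<2<\pi$. Take $F=\one_{S_0}\cos(\pi y/2)$. The two inverses map $F$ to $F+17v_\theta(x)\cos(\pi y/2)\one_S$, where $v_\theta\in e^{\theta x}L^2(\RR)$ solves $-v_\theta''+\frac{\pi^2}4v_\theta=\one_{[0,1]}$. For $x<0$, the function $v_2$ vanishes and $v_0$ is a positive multiple of $e^{\pi x/2}$. So on $S$ the difference of the two images is $U_*=ce^{\pi x/2}\cos(\pi y/2)$, with an absolute constant $c>0$.

If $\e_0$ is small, then $I-17R$ is also invertible on $X_0$ and on $X_2$, and the inverses change by $O(\e^{1/4})$. Let $U_\theta\in X_\theta$ solve $U_\theta-17RU_\theta=F$, and put $u=\omega(U_0-U_2)$. In the sense of distributions,
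	$$
	(4DD^*+17)\left(\omega(U_\theta-F)\right)=17\omega U_\theta,\quad\theta\in\{0,2\}.
	$$
Subtraction gives $DD^*u=0$, so $u$ is smooth. The growth estimate holds because $\|U_\theta\|_{X_\theta}\lesssim1$. Finally, fix $\zeta\in C_c^\infty(S_0)$ with $\langle U_*,\zeta_{\overline z}\rangle\ne0$. Then
	$$
	\langle D^*u,\omega\kappa\zeta\rangle=\langle u,D(\omega\kappa\zeta)\rangle=\langle U_*,\zeta_{\overline z}\rangle+O(\e^{1/4}).
	$$
Hence $\|D^*u\|_{L^2(S_0)}\gtrsim1$, and it remains to multiply $u$ by a constant.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.} Part (a) has been proved above. We write $\Omega=\Omega_s$ and $\phi=\phi_s$. The rotations $(z,w)\mapsto(z,e^{i\theta}w)$ act unitarily on functions and forms by pullback, and commute with $\db$ and $\db^*$. Let $\Theta$ be the generator of this action. A function or form has frequency $\tau$ if $\Theta$ acts on it as multiplication by $i\tau$.

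\medskip

\emph{Part} (c). Let $\mathcal L$ be the set of those $s\in[0,1]$ for which $\min_{1\le q\le k}\dz{qs}<1/\tau_k$ for infinitely many $k$. It is a $G_\delta$ set which contains all rationals in $[0,1]$. Fix $s\in\mathcal L$. For each of the corresponding $k$, choose integers $p$ and $1\le q\le k$ with $|qs-p|<1/\tau_k$, and put $\tau=q\tau_k$.

We apply Lemma~\ref{open} to a smooth function $\Phi$ with $\Delta\Phi(z)=\tau\delta_k^2((1+sh)B)(\delta_kz)$, and with $\e$ a constant multiple of $k^{-1/2}$. Condition (1) follows from \eqref{wall} and \eqref{scales}. To verify (2), use \eqref{channel} and write
	$$
	\tau\alpha_{k,i}(s)=(qa_{k,i}+pb_{k,i})+(qs-p)b_{k,i}.
	$$
The first term is an integer. The second term and $R_k$ are included in $f_0$, which is then $O(E_k^{-2}\delta_k^{-2}+k\delta_k^2)$. The rescaled discs have radius $\delta_k$ and spacing $k^{-2}$, and each $S_j$ contains at most $2k^4$ of them. At distance $\rho\le1/(2k^2)$ from one of the centers, put
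	$$
	\kappa=\frac{\log^+(\rho/\delta_k)}{\log\left(1/(2k^2\delta_k)\right)},
	$$
and put $\kappa=1$ elsewhere. The denominator is comparable to $k^5$. Therefore $\|\nabla\kappa\|^2_{L^2(S_j)}\lesssim1/k$ and $\|1-\kappa\|_{L^4(S_j)}\lesssim k^{-5}$, which is (3).

On the unit disc, $\Delta\phi=(1+sh)B$. After rescaling and multiplying by a unimodular function, we thus obtain for large $k$ a smooth function $u$ on the unit disc such that
	\begin{equation}\label{solution}
	D_\tau D_\tau^*u=0,\qquad\|D_\tau^*u\|_{L^2(|z|<1/8)}\ge1,\qquad\|u\|_{L^2(|z|<1)}\lesssim e^{2/\delta_k}\le\tau^{2/k}.
	\end{equation}

Suppose that one of (i)--(iii) holds. If $f\in\Dom\db$ vanishes for $|z|<\frac14$, then $Pf$ is smooth on $\overline\Omega\cap\{|z|<\frac14\}$. In the case (i) this follows from Kohn's formula $Pf=f-\db^*N\db f$, and in the other two cases it is immediate. By the closed graph theorem, such $f$ satisfy
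	$$
	\|\Theta^{9}Pf\|_{L^2(\Omega\cap\{|z|<1/8\})}\lesssim\|f\|+\|\db f\|.
	$$
Let $P_\tau$ be the orthogonal projection of $L^2(|z|<4)$ onto the kernel of $D_\tau$. The map $V\mapsto w^{\tau-1}e^{\tau\phi}V$ is a constant multiple of an isometry into $L^2(\Omega)$, and it intertwines $D_\tau$ with $\db$ and $P_\tau$ with $P$. Consequently,
	\begin{equation}\label{pseudo}
	\|P_\tau V\|_{L^2(|z|<1/8)}\lesssim\tau^{-9}\left(\|V\|+\|D_\tau V\|\right)\quad\textrm{if }V=0\textrm{ for }|z|<\tfrac14.
	\end{equation}

Let $\chi$ be a smooth cutoff supported in the unit disc and equal to one for $|z|\le\frac12$. Set $F=D_\tau^*(\chi u)$, so that $P_\tau F=0$. The function
	$$
	D_\tau F=\chi_{\overline z}D_\tau^*u-\chi_zD_\tau u-\chi_{z\overline z}u
	$$
vanishes for $|z|<\frac12$. The equation in \eqref{solution} gives $\E_\tau(\chi'u)=\|u\nabla\chi'\|^2$ for every real cutoff $\chi'$ in the unit disc, and hence $\|D_\tau F\|\lesssim\tau^{2/k}$. H\"ormander's theorem~\cite{Ho}, with the weight $2\tau\phi+|z|^2\log\tau$, provides $V$ on $\{|z|<4\}$ such that $D_\tau V=D_\tau F$ and
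	$$
	\int|V|^2\tau^{-|z|^2}\le\int|D_\tau F|^2\tau^{-|z|^2}\lesssim\tau^{4/k-1/4}.
	$$
Thus $\|V\|_{L^2(|z|<1/3)}\to0$ as $k\to\infty$, and $\|V\|\lesssim\tau^8$. Since $F-V=P_\tau(F-V)=-P_\tau V$, we have
	$$
	F=V-P_\tau(\chi_1V)-P_\tau((1-\chi_1)V),
	$$
where $\chi_1$ is a cutoff supported in $\{|z|<\frac13\}$ and equal to one for $|z|\le\frac14$. In view of \eqref{pseudo}, all three terms on the right tend to zero in $L^2(|z|<\frac18)$. This contradicts \eqref{solution}, and (c) is proved.

\medskip

\emph{Part} (b). Let $s$ be Diophantine. Local regularity of $N$ and $P$ at interior points and at strictly pseudoconvex boundary points is classical~\cite{Be,Bo,FK}. So we fix $p=(x_0,w_0)\in b\Omega$ with $x_0\in[-1,1]$.

Let $Q(u,v)=\langle\db u,\db v\rangle+\langle\db^*u,\db^*v\rangle$ on $\Dom Q=\Dom\db\cap\Dom\db^*$, and write $Q(v)=Q(v,v)$. For $v=v_1d\overline z+v_2d\overline w$, set $v_*=v_2+2\phi_zwv_1$. Then
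	\begin{equation}\label{split}
	v_1\partial_z+v_2\partial_w=v_1L+v_*\partial_w,
	\end{equation}
and the boundary condition for $\db^*$ is $v_*=0$. We use the Morrey--Kohn estimate~\cite{FK} and Derridj's maximal estimate~\cite{De}, which holds on every smoothly bounded pseudoconvex domain in $\C^2$, see also~\cite{St}. They state that, if $v\in\Dom Q$ vanishes for $z$ outside a compact subset of $\mathcal R$, then
	\begin{equation}\label{maximal}
	\|v\|^2+\|v_*\|_{H^1}^2+\sum_{j=1}^2\left(\|\partial_{\overline z}v_j\|^2+\|\partial_{\overline w}v_j\|^2+\|Lv_j\|^2\right)\lesssim Q(v).
	\end{equation}
In the coordinates $w=re^{i\theta-\phi(z)}$ we have $L=\partial_z+i\phi_z\partial_\theta$. Thus $L$ and $\overline L$ act on $U(z,r)e^{i\tau\theta}$ as $-D_\tau^*$ and $D_\tau$, and over $\mathcal R$ the volume element is comparable to $r\,dr\,d\theta\,dx\,dy$. Suppose in addition that all frequencies of $v$ are within $\frac12\log^3|n|$ of $n$. The frequencies of $v_1$, $v_2$ and $v_*$ differ from those of $v$ by at most one. So \eqref{hardy}, applied for each $r$ and $\tau$, and \eqref{maximal} give
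	\begin{equation}\label{key}
	\Lambda_n\left\|\left(\one_{G_n}(x)+|y|\right)v\right\|+|n|\|v_*\|\lesssim Q(v)^{1/2}.
	\end{equation}

We treat $N$ and $P$ together. Let $\alpha$ be a $(0,1)$-form and $f$ a function, both square integrable and smooth near $p$. Let $u\in\Dom Q$ be the solution of
	\begin{equation}\label{weak}
	Q(u,v)=\langle\alpha,v\rangle+\langle f,\db^*v\rangle,\quad v\in\Dom Q.
	\end{equation}
Then $u=N\alpha+u_f$, where $\db u_f=0$ and $\db^*u_f=f-Pf$. Hence (i) and (ii) follow once we show that $u$ is smooth near $p$.

The form $\db u=\db N\alpha$ has top degree and belongs to $\Dom\db^*$. Its coefficient therefore lies in $H_0^1(\Omega)$, and its Laplacian is a constant multiple of $\db\alpha$. By boundary regularity for the Dirichlet problem, $\db u$ is smooth near $p$. So is $F=\alpha-\db^*\db u\in L^2$, and
	\begin{equation}\label{weak2}
	\langle\db^*u-f,\db^*v\rangle=\langle F,v\rangle,\quad v\in\Dom Q.
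	\end{equation}

Next we choose neighborhoods of $p$. Let
	$$
	W=we^{\phi(z)+i\sigma(z)},\qquad\sigma(z)=\sigma_0-\int_0^x\phi_y(t,0)\,dt+y\phi_x(x,0),
	$$
where $\sigma_0\in\RR$ is such that $W(p)=1$. Then $|W|\le1$, and $\phi+i\sigma$ satisfies the Cauchy--Riemann equations on $\RR$. Therefore, over $\mathcal R$,
	\begin{equation}\label{W}
	W_{\overline w}=0,\qquad|W_{\overline z}|=|LW|=|W||(\phi+i\sigma)_{\overline z}|\lesssim|y|.
	\end{equation}
The sets $\mathcal U_\e=\{(z,w)\in\overline\Omega:|x-x_0|,|y|,|W-1|<\e\}$ form a neighborhood basis at $p$. Fix $\e<\frac14$ such that $\alpha$, $f$, $F$ and $\db u$ are smooth on $\mathcal U_{3\e}$.

We now localize in frequency. Let $(\eta_\nu)_{\nu\ge0}$ be a standard smooth dyadic partition of unity on $\RR$. Let $\gamma_\nu(j)$ be the Fourier coefficients of $\cos^{2\nu^2}(\theta/2)$. They vanish for $|j|>\nu^2$, and their sum is one. Denote by $\Pi_{\nu,n}$ the operator which multiplies the component of frequency $\tau$ by $\eta_\nu(\tau)\gamma_\nu(\tau-n)$. These operators add up to the identity, and for large $\nu$ only those with $|n|\asymp2^\nu$ are nonzero. Fix $j\ge0$, and write $u'=\Theta^j\Pi_{\nu,n}u$, and similarly $f'$ and $F'$. Then \eqref{weak2} holds for $u'$, $f'$ and $F'$, and the norms of $u'$, $\db u'$, $f'$ and $F'$ are $O(2^{j\nu})$. Moreover, for every $l$,
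	\begin{equation}\label{data}
	\|f'\|_{L^2(\mathcal U_\e)}+\|F'\|_{L^2(\mathcal U_\e)}+\|\db u'\|_{L^2(\mathcal U_\e)}\le C_l2^{-l\nu}.
	\end{equation}
To see this, write each of $f$, $F$ and $\db u$ as the sum of a part which is smooth on $\overline\Omega$ and a part which vanishes on $\mathcal U_{2\e}$. The frequency components of the first part decay rapidly. For the second part only rotations by angles $\e\le|\theta|\le\pi$ contribute on $\mathcal U_\e$. There the convolution kernel of $\Theta^j\Pi_{\nu,n}$ is $O(2^{-l\nu})$ for every $l$, uniformly in $n$.

The main step is a weighted estimate of Agmon type~\cite{Ag}. Fix $M\in\N$ and put $m=M\nu$. Let $0\le\chi\le1$ belong to $C_c^\infty(\mathcal R)$ and equal one on $[-\frac32,\frac32]^2$. Define
	$$
	g=\chi(z)e^{m\Psi},\qquad\Psi=\log\frac{2+W}3-y^2-\left|\int_{x_0}^x\one_{G_n}(t)\,dt\right|.
	$$
Then $g$ is Lipschitz and $|g|\le1$. By \eqref{density} there are $c>0$ and $0<\e'<\e$, independent of $j$, $M$, $\nu$ and $n$, such that for large $\nu$
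	\begin{equation}\label{weight}
	\operatorname{Re}\Psi\le-2c\quad\textrm{off }\mathcal U_\e,\qquad\operatorname{Re}\Psi\ge-c\quad\textrm{on }\mathcal U_{\e'}.
	\end{equation}
Since $g$ is a polynomial of degree $m$ in $w$, the frequencies of $v=gu'\in\Dom Q$ are within $\nu^2+m$ of $n$. Hence \eqref{key} applies to $v$ for large $\nu$. The commutators of $g$ with $\db$ and $\db^*$, applied to $u'$, are dominated pointwise by
	$$
	Z=|g_{\overline z}||u'|+|g_zu_1'+g_wu_2'|.
	$$
By \eqref{W} we have $|\Psi_{\overline z}|+|L\Psi|\lesssim\one_{G_n}(x)+|y|$ and $|\Psi_w|\lesssim1$. The derivatives of $\chi$ are supported off $\mathcal U_\e$. Thus \eqref{split}, \eqref{weight} and \eqref{key} yield
	\begin{equation}\label{Z}
	\|Z\|\lesssim\left(\frac m{\Lambda_n}+\frac m{|n|}\right)Q(v)^{1/2}+e^{-2cm}\|u'\|.
	\end{equation}
The factor in parentheses tends to zero as $\nu\to\infty$, by \eqref{density}.

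Test \eqref{weak2} against $|g|^2u'$. Since $|\db^*(|g|^2u')-|g|^2\db^*u'|\le|g|Z$, the Cauchy--Schwarz inequality gives
	$$
	\|g\db^*u'\|^2\lesssim\|gF'\|\|v\|+\|gf'\|^2+\|Z\|^2.
	$$
We also have
	$$
	\|v\|^2\lesssim Q(v)\lesssim\|g\db u'\|^2+\|g\db^*u'\|^2+\|Z\|^2.
	$$
Insert \eqref{Z} and absorb the terms containing $v$. For large $\nu$ this gives
	$$
	\|gu'\|+\|g\db^*u'\|\lesssim\|gF'\|+\|gf'\|+\|g\db u'\|+e^{-2cm}\|u'\|.
	$$
By \eqref{data} and \eqref{weight} it follows that
	$$
	\|u'\|_{L^2(\mathcal U_{\e'})}+\|\db^*u'\|_{L^2(\mathcal U_{\e'})}\lesssim C_l2^{-l\nu}e^{cM\nu}+2^{j\nu}e^{-cM\nu}.
	$$
Choosing first $M$ and then $l$ large makes the right-hand side $O(4^{-\nu})$. For each $\nu$ there are $O(2^\nu)$ values of $n$. Consequently, for every smooth cutoff $\zeta$ supported in $\mathcal U_{\e'}$, the series $\sum_{\nu,n}\zeta\Theta^j\Pi_{\nu,n}u$ converges in $\Dom Q$. Hence $\zeta\Theta^ju\in\Dom Q$ for all $j$.

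The rest is elliptic theory. On $\mathcal U_{\e'}$ the fields $\partial_{\overline z}$, $\partial_{\overline w}$, $L$ and $\partial_\theta$ span the complexified tangent space. By \eqref{maximal}, each $\zeta\Theta^ju$ therefore belongs to $H^1$, and the form $Q(v)+\|\Theta v\|^2$ is coercive on $H^1\cap\Dom Q$ for forms supported in $\mathcal U_{\e'}$. For such $v$, \eqref{weak} and the rotation invariance imply
	$$
	Q(\Theta^ju,v)+\langle\Theta^{j+1}u,\Theta v\rangle=\left\langle\Theta^j(\alpha+\db f)-\Theta^{j+2}u,v\right\rangle.
	$$
We apply the regularity theorem for coercive boundary problems, in the form used for elliptic regularization in \cite[Chapter~II]{FK}. If all $\Theta^ju$ are locally in $H^l$ on $\mathcal U_{\e'}$, up to the boundary, then it shows that they are locally in $H^{l+2}$. By induction, $u$ is smooth near $p$. This proves (i) and (ii).

Finally, let $\chi_1,\chi_2\in C^\infty(\overline\Omega)$ be real and have disjoint supports. By (ii) and the closed graph theorem, $\chi_1P\chi_2$ and its adjoint map $L^2(\Omega)$ continuously into $C^\infty(\overline\Omega)$. So all derivatives of $\chi_1(p)K(p,p')\chi_2(p')$ with respect to $p$ alone, or to $p'$ alone, belong to $L^2(\Omega\times\Omega)$. After applying a Sobolev extension operator in each variable, Plancherel's theorem gives the same for the mixed derivatives. This proves (iii) and completes the proof of the theorem.\hfill$\Box$

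\section{Proofs of Corollaries}\label{sec3}

\noindent\emph{Proof of Corollary~\ref{cor1}.} Choose $s_1<s_2<s_3$ close to each other, with $s_2$ rational and $s_1,s_3$ Diophantine. The quotients of consecutive Levi forms are
	$$
	\frac{1+s_{j+1}h}{1+s_jh}=1+(s_{j+1}-s_j)\frac h{1+s_jh},\quad j=1,2,
	$$
and the assertion follows from Theorem~\ref{main}.\hfill$\Box$

\medskip

\noindent\emph{Proof of Corollary~\ref{cor2}.} Write $\phi=\phi_s$. Over $|z|<4$, the function $\rho=e^{2\phi}|w|^2-1$ is a plurisubharmonic defining function. As in the case $d=1$, the boundary is smooth and strictly pseudoconvex except over $[-1,1]$. The function $\rho+y^2$ is strictly plurisubharmonic and vanishes on the exceptional set. Hence the boundary has property $(P)$~\cite{Si}, and the Bergman projection is globally regular~\cite{Ca84}.

If $s$ is rational, then the proof of Theorem~\ref{main}(c) applies with $w_1^{\tau-d}$ in place of $w^{\tau-1}$, and shows that (iii) fails.

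Let $s$ be Diophantine, and denote by $\mathcal K(z,z',t)$ the series \eqref{series} with $t$ in place of $w\overline{w'}$. Expansion in monomials of $w$ gives the inflation formula of \cite{BFS},
	$$
	K_{\Omega_s^d}\left((z,w),(z',w')\right)=\pi^{1-d}\left(\partial_t^{d-1}\mathcal K\right)\left(z,z',\langle w,w'\rangle\right).
	$$
By Theorem~\ref{main}(b), the function
	$$
	\mathcal K\left(z,z',te^{-\phi(z)-\phi(z')}\right)=K_{\Omega_s}\left((z,te^{-\phi(z)}),(z',e^{-\phi(z')})\right)
	$$
is smooth for $|z|,|z'|<4$ and $|t|\le1$, except where $z=z'$ and $t=1$. For $t=e^{\phi(z)+\phi(z')}\langle w,w'\rangle$, the exceptional case occurs only on the boundary diagonal. It remains to consider pairs of distinct points one of which has $|z|=4$, and is therefore strictly pseudoconvex. Bell~\cite{Be} and Boas~\cite{Bo} proved that, if the Bergman projection is globally regular, then the kernel is smooth near every pair of distinct points one of which is of finite type. This finishes the proof.\hfill$\Box$

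\section{Further discussion}\label{sec4}

The domains $\Omega_s$ lie just below the threshold at which the size of the Levi form guarantees regularity. The estimates \eqref{gap} and \eqref{mu} do not involve the fluxes, and $\log\log\tau\gtrsim k^5$ for $\tau\ge T_{k-1}$. So for every $s\in[0,1]$ and all large $\tau$,
	$$
	\E_\tau(U)\gtrsim\frac{\log^2\tau}{(\log\log\tau)^{2/5}}\|U\|^2,\quad U\in H^1_0(\mathcal R).
	$$
A superlogarithmic estimate corresponds to a factor which grows faster than $\log^2\tau$.

It is also worth explaining why the pigeonhole argument of \cite{CF} does not interfere with Lemma~\ref{closed}. By Dirichlet's theorem, a small constant times $\log T_k$ prescribed fluxes can be brought close to integers at a common frequency between $E_k$ and $T_k$. For this reason the blocks in Lemma~\ref{code} cannot be essentially shorter. But a segment of fixed length meets about $k\log T_k$ columns of solenoids. The factor $k$ supplies both the many blocks needed in \eqref{density} and a decay rate which is large compared with $\log\tau$.

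Theorem~\ref{main} rules out characterizations that are unchanged when the Levi form is multiplied by a smooth positive function. It does not provide a characterization of another kind, such as one involving the fluxes modulo integers. We have also not determined what happens for the Liouville numbers outside $\mathcal L$. Finally, the solenoids are far from convex, and the construction gives no information about convex domains.

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{AS} J.~Avron and B.~Simon, A counterexample to the paramagnetic conjecture, Phys. Lett. A 75 (1979), 41--42.

\bibitem{BKZ} L.~Baracco, T.~V.~Khanh and G.~Zampieri, Hypoellipticity of the $\db$-Neumann problem at a point of infinite type, Asian J. Math. 18 (2014), 623--632.

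\bibitem{Be} S.~Bell, Differentiability of the Bergman kernel and pseudolocal estimates, Math. Z. 192 (1986), 467--472.

\bibitem{Bo} H.~P.~Boas, Extension of Kerzman's theorem on differentiability of the Bergman kernel function, Indiana Univ. Math. J. 36 (1987), 495--499.

\bibitem{BFS} H.~P.~Boas, S.~Fu and E.~J.~Straube, The Bergman kernel function: explicit formulas and zeroes, Proc. Amer. Math. Soc. 127 (1999), 805--811.

\bibitem{Ca83} D.~Catlin, Necessary conditions for subellipticity of the $\db$-Neumann problem, Ann. of Math. 117 (1983), 147--171.

\bibitem{Ca84} D.~Catlin, Global regularity of the $\db$-Neumann problem, Proc. Sympos. Pure Math. 41 (1984), 39--49.

\bibitem{Ca87} D.~Catlin, Subelliptic estimates for the $\db$-Neumann problem on pseudoconvex domains, Ann. of Math. 126 (1987), 131--191.

\bibitem{Chen} S.-C.~Chen, A counterexample to the differentiability of the Bergman kernel function, Proc. Amer. Math. Soc. 124 (1996), 1807--1810.

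\bibitem{Ch01} M.~Christ, Hypoellipticity in the infinitely degenerate regime, in \emph{Complex Analysis and Geometry}, de Gruyter, 2001, 59--84.

\bibitem{Ch02} M.~Christ, Hypoellipticity of the Kohn Laplacian for three-dimensional tubular Cauchy--Riemann structures, J. Inst. Math. Jussieu 1 (2002), 279--291.

\bibitem{ChS} M.~Christ, Spiraling and nonhypoellipticity for CR structures degenerate along transverse real curves, \url{https://math.berkeley.edu/~mchrist/Papers/spiral.pdf}.

\bibitem{CF} M.~Christ and S.~Fu, Compactness in the $\db$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov--Bohm effect, Adv. Math. 197 (2005), 1--40.

\bibitem{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{NoP} \emph{Compactness of the $\db$-Neumann operator without property $(P)$}, preprint, arXiv:2612.33549.

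\bibitem{De} M.~Derridj, R\'egularit\'e pour $\db$ dans quelques domaines faiblement pseudo-convexes, J. Differential Geom. 13 (1978), 559--576.

\bibitem{FK} G.~B.~Folland and J.~J.~Kohn, \emph{The Neumann Problem for the Cauchy--Riemann Complex}, Ann. of Math. Stud. 75, Princeton Univ. Press, 1972.

\bibitem{FS} S.~Fu and E.~J.~Straube, Semi-classical analysis of Schr\"odinger operators and compactness in the $\db$-Neumann problem, J. Math. Anal. Appl. 271 (2002), 267--282; correction, 280 (2003), 195--196.

\bibitem{GW} S.~J.~Greenfield and N.~R.~Wallach, Global hypoellipticity and Liouville numbers, Proc. Amer. Math. Soc. 31 (1972), 112--114.

\bibitem{HNW} J.~Halfpap, A.~Nagel and S.~Wainger, The Bergman and Szeg\H{o} kernels near points of infinite type, Pacific J. Math. 246 (2010), 75--128.

\bibitem{Ho} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\db$ operator, Acta Math. 113 (1965), 89--152.

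\bibitem{Ke} N.~Kerzman, The Bergman kernel function. Differentiability at the boundary, Math. Ann. 195 (1972), 149--158.

\bibitem{Ko00} J.~J.~Kohn, Hypoellipticity at points of infinite type, Contemp. Math. 251 (2000), 393--398.

\bibitem{Ko02} J.~J.~Kohn, Superlogarithmic estimates on pseudoconvex domains and CR manifolds, Ann. of Math. 156 (2002), 213--248.

\bibitem{LW} A.~Laptev and T.~Weidl, Hardy inequalities for magnetic Dirichlet forms, Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem{RT} J.~Rauch and M.~Taylor, Potential and scattering theory on wildly perturbed domains, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{Si} N.~Sibony, Une classe de domaines pseudoconvexes, Duke Math. J. 55 (1987), 299--319.

\bibitem{St} E.~J.~Straube, Geometric conditions which imply compactness of the $\db$-Neumann operator, Ann. Inst. Fourier 54 (2004), 699--710.

\bibitem{WYZ} Q.~Wang, Y.~Yuan and X.~Zhang, Analytic discs and compactness of the $\db$-Neumann operator, preprint, arXiv:2609.01561.

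\end{thebibliography}

\end{document}
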